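# Exact criteria for semicircular limits of Wigner matrices with permuted entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au gave sufficient conditions, and weaker necessary conditions, for entry-permuted copies of a Wigner matrix to converge to a semicircular traffic family. We give a necessary and sufficient condition for every covariance and every complex pseudovariance β. For β ≠ −1, test graphs with at most four edges decide convergence. For β = −1 they do not, and neither does any family of test graphs of bounded degree. In that case Au's grid condition is not necessary, and the replacements he proposed are not sufficient. We also characterize convergence in ordinary joint distribution, including asymptotic freeness.

## 1. Introduction

### 1.1 The model

Let $X=X_N$ be an $N\times N$ Hermitian matrix with independent entries on and above the diagonal. For $j<k$ assume
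$$\mathbb E X(j,k)=0,\qquad \mathbb E|X(j,k)|^2=1,\qquad \mathbb E X(j,k)^2=\beta,$$
where $\beta\in\mathbb C$ is fixed and $|\beta|\le1$. Each moment of the entries is bounded uniformly in $j,k,N$. Put $W=X/\sqrt N$.

A permutation of $[N]^2$ is *symmetric* if it commutes with the transposition $\top$. Given symmetric permutations $\sigma_i=\sigma_{i,N}$, $i\in I$, put
$$X_i(j,k)=X(\sigma_i(j,k)),\qquad M_i=X_i/\sqrt N.$$
All our statements concern finitely many indices at a time, so we take $I$ finite. Add labels $\bar i$ with $\sigma_{\bar i}=\sigma_i\circ\top$, so that $M_{\bar i}=M_i^\top=\overline{M_i}$. Write $\Lambda=I\sqcup\bar I$.

A *test graph* $T=(V,E)$ is a finite connected directed multigraph with edge labels $\gamma(e)\in\Lambda$. Its injective trace, in the sense of Male [7], is
$$\tau^0_N[T]=\mathbb E\,\frac1N\sum_{\phi:V\hookrightarrow[N]}\ \prod_{e:u\to v}M_{\gamma(e)}(\phi u,\phi v).$$
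Reversing an edge and barring its label changes nothing. We may therefore orient edges as we please, or use only labels in $I$.

Let $K,J$ be real symmetric $I\times I$ matrices, with $K$ positive semidefinite. Set
$$\kappa_{ii'}=\kappa_{\bar i\bar i'}=K(i,i'),\qquad \kappa_{i\bar i'}=\kappa_{\bar ii'}=J(i,i').$$
A *double tree* is a tree with every edge doubled. The family $(M_i)$ *converges to the semicircular traffic family with covariance $K$ and pseudocovariance $J$* if, for every $T$,
$$\tau_N^0[T]\longrightarrow\begin{cases}\prod\kappa_{ab}&\text{if $T$ is a double tree},\\0&\text{otherwise}.\end{cases}\tag{1}$$
The product runs over the double edges, with $a,b$ the two labels when the edges are oriented oppositely. For real $\beta$, asymptotic traffic independence is the case $K=\mathrm{Id}$, $J=\beta\,\mathrm{Id}$.

### 1.2 Previous results

For a symmetric permutation $\rho$, let $\mathrm{FP}_j(\rho)$ count the $k$ with $\rho(j,k)=(j,k)$, and let $\mathrm{TP}_j(\rho)$ count those with $\rho(j,k)=(k,j)$. Let $\mathrm{Grid}(\rho)$ be the set of off-diagonal $(j,k)$ that share exactly one index with $\rho(j,k)$. We say that $\rho$ *stays off the grid* if $\#\mathrm{Grid}(\rho)=o(N^2)$.

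To my knowledge, the best previous result is Au's [1, Theorem 1.3]. It assumes that $\beta$ is real and concerns the permutations $\rho=\sigma_{i'}^{-1}\sigma_i$.

- Convergence (1) holds if each $\rho$ stays off the grid and $\mathrm{FP}_j/N$, $\mathrm{TP}_j/N$ converge to constants **uniformly in $j$**.
- Conversely, (1) forces the **averages over $j$** of these frequencies to converge. If $\beta\ne-1$, it also forces the grid condition.

For $\beta=\pm1$ only the combination $\mathrm{FP}_j+\beta\,\mathrm{TP}_j$ enters. Au obtains an equivalence for traffic independence when $\beta\in(-1,1]$. He leaves $\beta=-1$ open and proposes candidate conditions in [1, Remarks 2.5 and 2.9].

For ordinary joint distributions, sufficient conditions are due to Popa [9, Theorem 3.2] for the GUE and to Au [1, Corollary 1.5 and Remark 1.7] in general. The later paper [10] treats infinitesimal freeness for random permutations and for the transpose.

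### 1.3 New results

For $j\ne k$ and $l\neq m$ put
$$c_{ab}(j,k;l,m)=\mathbb E\big[X_a(j,k)X_b(m,l)\big],$$
and put $c_{ab}=0$ if $j=k$ or $l=m$. Off the diagonal, $c_{ab}$ is explicit:

- it equals $1$ if $\sigma_a(j,k)=\sigma_b(l,m)$;
- it equals $\beta$ or $\bar\beta$ if $\sigma_a(j,k)=\sigma_b(m,l)$, according as this position is above or below the diagonal;
- it equals $0$ otherwise.

Define deterministic matrices
$$\eta_{ab}(C)(j,l)=\frac1N\sum_{k,m}c_{ab}(j,k;l,m)\,C(k,m),\qquad A_{ab}=\eta_{ab}(\mathrm{Id}),\qquad D_{ab}=A_{ab}-\kappa_{ab}\mathrm{Id}.$$
Thus $A_{ab}$ is $\mathbb E[M_aM_b]$ computed with the diagonal of $W$ deleted. For real $\beta$ and $\rho=\sigma_b^{-1}\sigma_a$,
$$NA_{ab}(j,l)=\#\{k\ne j:\rho(j,k)=(l,k)\}+\beta\,\#\{k\ne j:\rho(j,k)=(k,l)\}.$$
For matrices and vectors we use the entrywise norms
$$|B|_p^p=\frac1N\sum_{j,l}|B(j,l)|^p,\qquad |f|_p^p=\frac1N\sum_j|f(j)|^p.$$
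We write $\|B\|$ for the operator norm, $\operatorname{tr}$ for the normalized trace, $B^\circ$ for the off-diagonal part of $B$, and $\mathbf 1$ for the all-ones vector.

**Theorem 1.** *Let $\beta\ne-1$, real or not. The following are equivalent.*

1. *Convergence (1) holds for every test graph.*
2. *Convergence (1) holds for every test graph with at most four edges.*
3. *$|D_{ab}|_1\to0$ for all $a,b\in\Lambda$.*
4. *For all $a,b\in\Lambda$, the permutation $\sigma_b^{-1}\sigma_a$ stays off the grid and $|\operatorname{diag}D_{ab}|_1\to0$.*

For $\beta\in(-1,1)$, write $K(i,i')=p+\beta q$ and $J(i,i')=\beta p+q$. The diagonal condition then reads
$$\frac1N\sum_j\Big(\Big|\frac{\mathrm{FP}_j(\rho)}N-p\Big|+\Big|\frac{\mathrm{TP}_j(\rho)}N-q\Big|\Big)\to0,\qquad \rho=\sigma_{i'}^{-1}\sigma_i.$$
This closes the gap between Au's two conditions.

To include $\beta=-1$ we need weighted counts of grid entries. A finite labelled rooted tree $s$ is a list of branches $(a_1,s_1),\dots,(a_m,s_m)$, with $m\ge0$, where $a_r\in\Lambda$ labels the edge from the root to the subtree $s_r$. If $t$ has branches $(b_1,t_1),\dots,(b_{m'},t_{m'})$, define recursively
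$$C_{s,t}(j,l)=1_{j\ne l}\sum_{\substack{\omega:[m]\to[m']\\ \text{bijective}}}\ \prod_{r=1}^m\eta_{a_rb_{\omega r}}(C_{s_r,t_{\omega r}})(j,l),\qquad g^{ab}_{s,t}(j)=\eta_{ab}(C_{s,t})(j,j).\tag{2}$$
The sum is $1$ if $m=m'=0$, and it is $0$ if $m\ne m'$.

**Theorem 2 (main theorem).** *For every $\beta$, convergence (1) holds for all test graphs if and only if, for all $a,b\in\Lambda$:*

- **(T1)** $|D_{ab}|_2\to0$;
- **(T2)** $|D_{ab}\mathbf 1|_2\to0$;
- **(T3)** $|g^{ab}_{s,t}|_2\to0$ *for all labelled rooted trees $s,t$.*

At $\beta=-1$ the infinite family (T3) cannot be truncated.

**Theorem 3.** *Let $\beta=-1$, $I=\{1,2\}$, $M_1=W$, $K=\mathrm{Id}$ and $J=-\mathrm{Id}$.*

*(a) There is a $\sigma_2$ with $\#\mathrm{Grid}(\sigma_2)\sim N^2/2$ for which $M_1,M_2$ are asymptotically traffic independent.*

*(b) For every $n\ge2$ there is a $\sigma_2$ such that $\|D_{ab}\|=O(1/N)$ for all $a,b$, and (1) holds for every test graph of maximum degree at most $n$, but $M_1,M_2$ are not asymptotically traffic independent.*

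Au's candidate conditions amount to $|A_{ii'}\mathbf 1|_1\to0$ and $|\operatorname{diag}A_{ii'}|_1\to0$ for $i\ne i'$. By (b), they are not sufficient.

**Theorem 4.** *Let $\beta$ be arbitrary, and let $(z_i)$ be a semicircular family of covariance $K$.*

*(a) The following are equivalent:*

- *$(M_i)$ converges in joint distribution to $(z_i)$;*
- *$|D_{ii'}|_2\to0$ for all $i,i'\in I$;*
- *$\mathbb E\operatorname{tr}M_iM_{i'}\to K(i,i')$ and $\mathbb E\operatorname{tr}M_i^2M_{i'}^2\to1+K(i,i')^2$ for all $i,i'\in I$.*

*In particular, the $M_i$ are asymptotically free if and only if $|A_{ii'}|_2\to0$ for all $i\ne i'$.*

*(b) If $\|D_{ii'}\|\to0$ for all $i,i'\in I$, then almost surely $\|P(M)\|\to\|P(z)\|$ for every noncommutative polynomial $P$.*

In all these theorems, convergence of the expected traces implies almost sure convergence (Section 2).

Theorem 4(a) goes strictly beyond the conditions of Popa and Au. Let $\sigma(j,k)=(k-j,k)$ for $j<k$, extended symmetrically and fixing the diagonal. All but $O(N)$ entries move within their own row or column, so both conditions fail. But for the pair $(W,W^\sigma)$, every entry of $A_{21}$ has modulus at most $2/N$. The pair is therefore asymptotically free for every $\beta$.

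**Credit and scope.** The counting in Section 2 is of the kind used in [11] and [1]. The main new steps are Lemma 6 and the treatment of cancellation in Section 4. Theorem 4(a) is an asymptotic, multivariate counterpart of a result of Nica, Shlyakhtenko and Speicher [8]: an operator-valued semicircular element is scalar semicircular exactly when its variance $\eta(1)$ is scalar. Theorem 4(b) is an application of the inequalities of [2, 3], and I claim only sufficiency there. All other proofs are self-contained.

## 2. Expansion over pairings

Implicit constants may depend on the graphs, trees and moment bounds, but not on $N$.

We have $|c_{ab}|\le1$. Given $j,k$ and one of $l,m$, at most one value of the other makes $c_{ab}(j,k;l,m)$ nonzero. Hence $\eta_{ab}$ does not increase the maximum modulus of the entries, and the absolute row sums of $A_{ab}$ are at most $1$. In particular, $C_{s,t}$ and $g_{s,t}^{ab}$ have bounded entries. Also $A_{ab}^*=A_{ba}$, and
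$$c_{aa}(j,k;l,m)=0\quad\text{unless }\{j,k\}=\{l,m\}.\tag{3}$$
Thus $A_{aa}=(1-1/N)\mathrm{Id}$.

Let $\pi$ be a partition of the edges of a labelled graph. Under $\phi:V\to[N]$, an edge $e:u\to v$ *reads* the position $\sigma_{\gamma(e)}(\phi u,\phi v)$, taken up to transposition. Call $\phi$ *compatible* with $\pi$ if all edges in a block read the same position. Let $V(p)$ be the set of endpoints of the edges in a block $p$. Let $H$ be the hypergraph on $V$ with hyperedges $V(p)$, $p\in\pi$. Deleting the hyperedge of $p$, and no vertices, gives $H-p$.

**Lemma 5.** *Suppose that $H$ is connected and that exactly $d$ blocks contain no loop.*

*(a) There are $O(N^d)$ compatible maps with a prescribed value at a given vertex.*

*(b) If an edge of a loop-free block $p$ has both ends in one component of $H-p$, there are $O(N^d)$ compatible maps in total.*

*(c) For any matrix $B$ and any vertices $u,x$, possibly equal,*
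$$N^{-1-d}\sum_{\phi\text{ compatible}}|B(\phi u,\phi x)|=O(|B|_2).$$

*Proof.* (a) Process the blocks one at a time, always choosing a block with an already assigned vertex. Take an edge of the block at that vertex. Its other end has at most $N$ possible values. Each remaining edge of the block then has at most two possible images. If the block contains a loop, all its edges must map to the diagonal, which symmetric permutations preserve. In that case the factor $N$ is absent.

(b) Start at an end of the given edge, at a cost of $N$, and process its component of $H-p$ first. The block $p$ then costs $O(1)$.

(c) Put $R(j,l)=N^{-d}\#\{\phi\text{ compatible}:\phi u=j,\ \phi x=l\}$. By (a), $R$ has bounded row sums, so $|R|_2=O(1)$. Apply Cauchy–Schwarz. ∎

For a pairing $\pi$ of $E$, let $c_\pi(\phi)$ be the product over the pairs of the expected product of the two corresponding entries of the $X_a$. Set $c_\pi(\phi)=0$ if some edge maps to the diagonal. It vanishes unless $\phi$ is compatible. Put
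$$w(T,\pi)=N^{-1-|\pi|}\sum_{\phi\text{ injective}}c_\pi(\phi).$$
Then
$$\tau_N^0[T]=\sum_{\pi\text{ pairing}}w(T,\pi)+O(N^{-1/2}).\tag{4}$$
To see this, group the injective maps by the partition of $E$ according to the position read. A block consisting of one non-loop edge gives expectation zero. Every other partition is either a loop-free pairing or has $d\le(|E|-1)/2$, and Lemma 5(a) bounds the latter. The same bound covers the maps counted in $w(T,\pi)$ whose partition is strictly coarser than $\pi$.

Call a pairing *tight* if, for each pair $p$, each edge of $p$ joins two different components of $H-p$. By Lemma 5(b),
$$w(T,\pi)=O(1/N)\quad\text{unless $\pi$ is tight}.\tag{5}$$
In a tight pairing, two parallel edges must be paired with each other.

**Almost sure convergence.** Let $Z$ be the random injective trace of $T$. Expand $\mathbb E|Z-\mathbb EZ|^4$ over four copies of $T$. In a nonzero term each copy shares a position with another copy, so $H$ has at most two components. Also no block is a single non-loop edge, so $d\le2|E|$. Lemma 5(a), applied to each component, gives
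$$\mathbb E|Z-\mathbb EZ|^4=O\big(N^{-4-2|E|}N^{2+2|E|}\big)=O(N^{-2}).$$
By Borel–Cantelli, $Z-\mathbb EZ\to0$ almost surely. Ordinary moments are finite sums of injective traces, so the same holds for them.

## 3. The structure of tight pairings

Fix a root $o\in V$. The *far side* of a bridge is the component not containing $o$ after the bridge is deleted. A *wedge at $v$* consists of two bridges $vy,vy'$ with near end $v$, together with their far sides, provided both far sides are trees. Root these trees at $y$ and $y'$.

A pairing *mirrors* the wedge if it pairs $vy$ with $vy'$, and pairs the edges of the two trees along an isomorphism of rooted trees. The isomorphism need not preserve labels.

**Lemma 6.** *Let $\pi$ be a tight pairing of a rooted test graph with at least one edge. Then at least one of the following holds.*

- **(A)** *There is a pair $p=\{uv,vu'\}$ such that $v\ne o$ has degree two and $u,u'$ lie in one component of $H-p$. We allow $u=u'$.*
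- **(B)** *There is a pair $\{uv,vu'\}$ such that $v\ne o$ has degree two and $u'\ne o$ has degree one.*
- **(C)** *The pairing mirrors a wedge.*

*Proof.* **Step 1: types of pairs.** For $p=\{e,f\}$, let $\mathrm{In}(p)$ be the component of $H-p$ containing $o$, and let $\mathrm{Out}(p)$ be its complement in $V$. Every other pair has all its endpoints in one component of $H-p$.

The graph $T-\{e,f\}$ has at most three components, and they refine those of $H-p$. By tightness, $H-p$ has two or three components. If it has two, both edges join $\mathrm{In}(p)$ to $\mathrm{Out}(p)$. If it has three, they are the components of $T-\{e,f\}$, joined in a path by $e$ and $f$. So $p$ is of one of three types.

- *Split:* $e$ and $f$ are bridges with near ends in $\mathrm{In}(p)$, and their far sides are disjoint with union $\mathrm{Out}(p)$.
- *Type 1:* $\mathrm{Out}(p)$ is one component of $H-p$, it induces a connected subgraph of $T$, and both edges join it to $\mathrm{In}(p)$.
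- *Type 2:* $\mathrm{Out}(p)$ consists of two components $S_1,S_2$ of $H-p$, each inducing a connected subgraph. One edge joins $\mathrm{In}(p)$ to $S_1$, and the other joins $S_1$ to $S_2$.

Say that $q$ is *beyond* $p$ if $V(q)\subset\mathrm{Out}(p)$. In that case
$$\mathrm{In}(p)\cup V(p)\subset\mathrm{In}(q),\qquad\text{and hence}\qquad \mathrm{Out}(q)\subsetneq\mathrm{Out}(p).\tag{6}$$
Indeed, $\mathrm{In}(p)$ is connected without using $q$, and $V(p)$ meets both $\mathrm{In}(p)$ and $\mathrm{Out}(p)$.

**Step 2: an observation.** Let $F$ be a union of split pairs. Let $R$ be a vertex set with $R\subset\mathrm{In}(q)$ for every pair $q\subset F$. Suppose that every edge of $F$ is connected to $R$ within $F$. Then:

- (i) no path in $F$ joins two distinct vertices of $R$;
- (ii) the edges of $F$ that meet $R$ are paired among themselves.

For (i), each edge of $F$ is a bridge with all of $R$ on its near side. For (ii), let $e\in F$ not meet $R$. Take a shortest path in $F$ from $R$ to $e$. Let $h$ be its first edge and $q$ the pair containing $h$. Then $e$ lies in the far side of $h$, so it lies within $\mathrm{Out}(q)$ and is not in $q$. Its partner therefore also lies within $\mathrm{Out}(q)$, which is disjoint from $R$.

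**Step 3: finding a good pair.** Call a pair *good* if it is split, its edges have a common near end, and every pair beyond it is split. We show that (A) or (B) holds, or that a good pair exists.

If all pairs are split, (ii) with $F=E$ and $R=\{o\}$ gives a good pair.

Otherwise choose a non-split $p$ with $\mathrm{Out}(p)$ minimal. By (6), every pair beyond $p$ is split. If there is no pair beyond $p$, each component of $H-p$ other than $\mathrm{In}(p)$ is a single vertex. This gives (A) for type 1 and (B) for type 2.

If some component $S\ne\mathrm{In}(p)$ contains a pair, let $F$ be the set of edges within $S$, and let $R=S\cap V(p)$. Step 2 applies by (6). Since $S$ induces a connected graph, (i) shows that $R$ is a single vertex. Then (ii) gives a good pair.

**Step 4: a minimal good pair gives a mirror.** Choose a good pair $q$ with $\mathrm{Out}(q)$ minimal. Its two far sides are trees, because all their edges are bridges.

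Let $r$ be $q$ or a pair beyond $q$, with far ends $y,y'$. Apply (ii) to the edges within $\mathrm{Out}(r)$, with $R=\{y,y'\}$. The edges from $y$ and $y'$ to their children are then paired among themselves. Two such edges at the same vertex cannot be paired, since they would form a smaller good pair. So $\pi$ matches the children of $y$ bijectively with those of $y'$. Induction on the depth gives (C). ∎

## 4. Proof of Theorem 2

### 4.1 Estimates for the three configurations

Assume (T1) and (T2). In each case below, we delete part of $T$ to leave a connected graph $G$ with a pairing $\pi'$. We fix an injective $\phi$ on $G$ and sum over its injective extensions, with a factor $1/N$ for each deleted pair. By Lemma 5(a), a uniform error $O(1/N)$ in this inner sum contributes $O(1/N)$ to $w(T,\pi)$.

**Configuration (A).** Orient the pair as $u\to v\to u'$, with labels $a,b$, and delete $v$. The inner sum is $A_{ab}(\phi u,\phi u')+O(1/N)$. By Lemma 5(c) and (T1),
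$$w(T,\pi)=1_{u=u'}\,\kappa_{ab}\,w(G,\pi')+o(1).\tag{7}$$

**Configuration (B).** Orient the pair in the same way and delete $v$ and $u'$. Put $j=\phi u$. In a nonzero term the value at $v$ determines the value at $u'$. So allowing the value at $v$ to lie in $\phi(G)$ costs $O(1/N)$. Up to this error, the inner sum is
$$\sum_{l\notin\phi(G)}A_{ab}(j,l)=(D_{ab}\mathbf 1)(j)-\sum_{x\in V(G)}D_{ab}(j,\phi x).$$
Apply Lemma 5(c), viewing the vector $D_{ab}\mathbf 1$ as a diagonal matrix. By (T1) and (T2),
$$w(T,\pi)=o(1).\tag{8}$$

**Configuration (C).** Here we sum over pairings before estimating. Let $U$ be a wedge at $v$. Orient one branch away from $v$ and the other towards $v$. Call the resulting labelled branches $(a,s)$ and $(b,t)$, and put $g_U=g^{ab}_{s,t}$. Delete all vertices of $U$ except $v$. We claim that the inner sum, added over all mirror pairings of $U$, equals
$$g_U(\phi v)+O(1/N).\tag{9}$$

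Unfolding (2) expresses $g_U(\phi v)$ as the same sum over isomorphisms $\iota:s\to t$ and extensions $\psi$, with injectivity weakened to $\psi(y)\ne\psi(\iota y)$ for all $y\in V(s)$. A compatible extension is built pair by pair, moving away from $v$. At each pair, either one of the two new values can be chosen freely, and it determines the other. Any further coincidence, with a value from an earlier pair or from $G$, removes one free choice. The extra terms therefore total $O(1/N)$, which proves (9).

Now let $\mathcal W$ be a family of wedges of $T$ with $|g_U|_2\to0$ for each $U\in\mathcal W$. Then
$$\sum_{\pi\text{ mirrors some }U\in\mathcal W}w(T,\pi)=o(1).\tag{10}$$

To prove this, note that any mirrored pair determines its wedge. The path between the far ends of the two edges is unique, its vertex nearest to $o$ is $v$, and its two edges at $v$ are the top edges of the wedge. So distinct wedges mirrored by one pairing are edge-disjoint.

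Let $\mathcal S\subset\mathcal W$ be nonempty and fix $U\in\mathcal S$. By disjointness, the set of pairings that mirror every member of $\mathcal S$ is either empty or a product
$$\{\text{all mirror pairings of }U\}\times\{\text{some pairings of }G\}.$$
By (9) and Lemma 5(c), its total weight is $O(|g_U|_2+1/N)$. Inclusion–exclusion over $\mathcal S$ gives (10).

### 4.2 Sufficiency

Assume (T1)–(T3), and induct on the number of edges. A graph with no edges has value $1$.

Suppose that $T$ has a *pendant double edge*: a vertex $v$ of degree two whose two edges go to the same vertex $u\ne v$. Pairings that separate these edges are not tight. By (4), (5) and (7),
$$\tau_N^0[T]=\kappa_{ab}\,\tau_N^0[T-v]+o(1).$$
Since $T$ is a double tree exactly when $T-v$ is one, the induction hypothesis gives (1).

If $T$ has edges but no pendant double edge, it is not a double tree. Root it anywhere. By (10), the pairings that mirror a wedge have total weight $o(1)$. By Lemma 6, every other pairing is non-tight, or has configuration (A) with $u\ne u'$, or has configuration (B). Each has weight $o(1)$, by (5), (7) or (8). Hence $\tau^0_N[T]\to0$.

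**Remark 7.** If $T$ has maximum degree at most $n$, this argument uses (T3) only for trees whose roots have fewer than $n$ children.

### 4.3 Necessity

Assume (1). Fix $a,b$ and write $A=A_{ab}$, $D=D_{ab}$, $\kappa=\kappa_{ab}$.

**The diagonal.** The oppositely oriented double edge with labels $a,b$ gives $\operatorname{tr}A\to\kappa$. Now attach two double edges at one vertex, read from that vertex as $a,b$ and as $b,a$. Only the pairing of parallel edges is tight, so $|\operatorname{diag}A|_2^2\to\kappa^2$. Therefore
$$|\operatorname{diag}D|_2\to0.\tag{11}$$

**Condition (T1).** Take the directed four-cycle with labels $a,b,b,a$, and number its edges in order. The pairing $\{13\}\{24\}$ is not tight. The pairing $\{14\}\{23\}$ has weight zero by (3). In the pairing $\{12\}\{34\}$, allowing the two middle vertices of the pairs to coincide adds only $O(N^2)$ terms, each of size $O(N^{-3})$. So
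$$\tau_N^0[T]=\frac1N\sum_{j\ne l}A_{ab}(j,l)A_{ba}(l,j)+o(1)=|A^\circ|_2^2+o(1).$$
This tends to zero. Together with (11), this proves (T1).

**Condition (T2).** Take the directed path with four edges labelled $b,a,a,b$. For the same reasons, only $\{12\}\{34\}$ contributes. Write the vertex values as $l',k',j,k,l$. Each of the coincidences $k=k'$, $k=l'$, $k'=l$ accounts for $O(N^2)$ nonzero terms. Hence
$$\tau_N^0[T]=\frac1N\sum_{j,l,l'\text{ distinct}}\overline{A(j,l')}A(j,l)+o(1)=|A^\circ\mathbf 1|_2^2-|A^\circ|_2^2+o(1).$$
This tends to zero. Together with (T1), this proves (T2).

**Condition (T3).** The function $g^{ab}_{s,t}$ vanishes unless $s$ and $t$ are isomorphic as unlabelled rooted trees. We induct on their common number of edges.

Let $T$ be the tree with root $o$, all edges oriented away from $o$, and four branches
$$B_1=(a,s),\qquad B_2=(\bar b,\bar t),\qquad B_3=(\bar a,\bar s),\qquad B_4=(b,t).$$
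Here a bar on a tree bars every label. Let $\mathcal W$ be the family of wedges at vertices other than $o$. Their trees are smaller than $s$, so (10) applies by induction. In the base case $\mathcal W$ is empty.

Let $\mathcal R$ be the set of pairings that mirror two complementary wedges at $o$. By edge-disjointness, these pairings mirror no member of $\mathcal W$.

Consider a tight pairing that has neither (A) nor (B) and mirrors no member of $\mathcal W$. By Lemma 6 it mirrors a wedge at $o$. Its restriction to the other two branches is tight, and any configuration (A), (B) or (C) of that restriction is also one of the full pairing. So Lemma 6 shows that those two branches are mirrored as well. Thus the pairing lies in $\mathcal R$.

Since $T$ has no double edge, (4), (5), (7), (8) and (10) give
$$\tau_N^0[T]=\sum_{\pi\in\mathcal R}w(T,\pi)+o(1).$$
Write $g_{rr'}$ for the function of the wedge $B_r\cup B_{r'}$. Its unfolded form shows that it is symmetric in $r,r'$. Applying (9) twice,
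$$\tau_N^0[T]=\frac1N\sum_j\big(g_{12}g_{34}+g_{13}g_{24}+g_{14}g_{23}\big)(j)+o(1).$$
Barring all labels conjugates every entry, so $g_{34}=\overline{g_{12}}$ and $g_{23}=\overline{g_{14}}$. Also $g_{13}=g^{aa}_{s,s}=0$, by (3) and because $C_{s,s}$ has zero diagonal. Therefore
$$\tau_N^0[T]=|g_{12}|_2^2+|g_{14}|_2^2+o(1).$$
The left side tends to zero, and $g_{12}=g^{ab}_{s,t}$. This proves (T3), and Theorem 2. ∎

## 5. Proof of Theorem 1

Put $\delta_{ab}=\#\mathrm{Grid}(\sigma_b^{-1}\sigma_a)/(2N^2)$. Each unordered grid position has exactly one ordering $(j,k)$ in which $k$ is the shared index. So $N^2\delta_{ab}$ counts the triples of distinct $j,k,l$ with
$$\sigma_a(j,k)\in\{\sigma_b(l,k),\sigma_b(k,l)\}.$$
For such a triple, one of $c_{ab}(j,k;l,k)$ and $c_{a\bar b}(j,k;l,k)$ is $1$, and the other is $\beta$ or $\bar\beta$. For all other triples with $j\ne l$, both vanish. Hence
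$$|A^\circ_{ab}|_1\le\delta_{ab},\qquad \operatorname{Re}\frac1N\sum_{j\ne l}(A_{ab}+A_{a\bar b})(j,l)=(1+\operatorname{Re}\beta)\,\delta_{ab}.\tag{12}$$
Since $|\beta|\le1$ and $\beta\ne-1$, we have $1+\operatorname{Re}\beta>0$. So statements 3 and 4 are equivalent. Clearly 1 implies 2.

Assume 2. The directed two-edge path with labels $a,b$ has injective trace $N^{-1}\sum_{j\ne l}A_{ab}(j,l)$. Thus (12) gives $\delta_{ab}\to0$. The proof of (11) used at most four edges. So 4 holds.

Finally assume 4, and hence 3. The entries of $D_{ab}$, $D_{ab}\mathbf 1$ and $g^{ab}_{s,t}$ are bounded, so it suffices to check (T1)–(T3) in the norm $|\cdot|_1$. We have $|D_{ab}\mathbf 1|_1\le|D_{ab}|_1\to0$. Because $C_{s,t}$ is bounded and has zero diagonal,
$$|g_{s,t}^{ab}|_1=O\Big(N^{-2}\sum_j\sum_{k\ne m}|c_{ab}(j,k;j,m)|\Big)=O(\delta_{ab})\to0.$$
Theorem 2 gives 1. ∎

## 6. Proof of Theorem 3

When $\beta=-1$, the off-diagonal entries are purely imaginary. Transposing an entry therefore changes its sign.

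**Construction.** Fix $n\ge2$. Partition $[N]$ into classes indexed by $\{P,Q\}\times\{\pm1\}^n\times[n]$. Choose the class sizes to differ by $O(1)$, with the $P$-classes of even size. Write $[N]=P\sqcup Q$ accordingly. Let $x(j)\in\{\pm1\}^n$ and $r(j)\in[n]$ be the other two coordinates of the class of $j$, and put
$$\chi(j)=x_1(j)\cdots x_n(j).$$
Let $\theta$ be an involution that preserves each class, fixes $Q$ pointwise, and has no fixed point in $P$.

Let $\varepsilon(j,k)=\varepsilon(k,j)\in\{\pm1\}$ depend only on the classes of $j$ and $k$, and satisfy
$$\varepsilon(j,k)=\chi(j)\chi(k)\qquad\text{if }j\in Q\text{ or }k\in Q.$$
Its values on $P\times P$ will be chosen below. Define the symmetric permutation
$$\sigma_2(j,k)=\begin{cases}(\theta j,\theta k)&\text{if }\varepsilon(j,k)=1,\\(\theta k,\theta j)&\text{if }\varepsilon(j,k)=-1.\end{cases}$$
Then $\mathrm{Grid}(\sigma_2)=(P\times Q)\cup(Q\times P)$, which has size asymptotic to $N^2/2$.

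Off the diagonal, $X_2(j,k)=\varepsilon(j,k)X(\theta j,\theta k)$. It follows that $\eta_{21}=\eta_{12}$ and
$$\eta_{12}(C)(j,l)=\frac{1_{l=\theta j}}N\sum_{k\ne j}\varepsilon(j,k)C(k,\theta k)-\frac{1_{l\ne\theta j}}N\,\varepsilon(j,l)C(\theta l,\theta j).\tag{13}$$
For bounded $C$, the off-diagonal entries of $\eta_{11}(C)$ and $\eta_{22}(C)$ are $O(1/N)$, by (3). Barring a label only changes a sign.

**Conditions (T1) and (T2).** Take $C=\mathrm{Id}$ in (13). Since $\sum_{k\in Q}\chi(k)=O(1)$, the matrix $A_{12}$ has entries $O(1/N)$, supported on $l\in\{j,\theta j\}$. Hence $\|D_{ab}\|=O(1/N)$ for all $a,b$. This implies (T1) and (T2).

**Reduction of (T3).** For $k\in P$ and a function $h$ on $P$, define
$$h_{s,t}(k)=C_{s,t}(k,\theta k),\qquad \mu_{s,t}=\frac1N\sum_{k\in P}\chi(k)h_{s,t}(k),\qquad (\mathcal Eh)(k)=\frac1N\sum_{k'\in P}\varepsilon(k,k')h(k').$$
If $a$ and $b$ have the same underlying index, then $g^{ab}_{s,t}=0$. Otherwise (13) gives
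$$g_{s,t}^{ab}(j)=\pm1_{j\in Q}\,\chi(j)\,\mu_{s,t}+O(1/N).$$
So (T3) holds for $s,t$ exactly when $\mu_{s,t}\to0$.

Suppose that both roots have $m$ children. By (2) and (13), $h_{s,t}$ is, up to a uniform error $O(1/N)$, a signed sum of at most $m!$ products
$$\prod_{i=1}^m\mathcal Eh_{s_i,t_{\omega i}}.\tag{14}$$

**Part (a).** Set $\varepsilon(j,k)=\chi(j)\chi(k)$ on $P\times P$ as well. Then $\mathcal Eh_{s,t}=\mu_{s,t}\chi$. For two one-vertex trees, $h_{s,t}=1$ and $\mu_{s,t}=O(1/N)$. By (14) and induction, $h_{s,t}$ and $\mu_{s,t}$ are $O(1/N)$ for every other pair of trees. So (T3) holds, and Theorem 2 gives (a).

**Part (b).** On $P\times P$ set
$$\varepsilon(k,k')=\max\big\{x_{r(k')}(k),\ x_{r(k)}(k')\big\}.$$
For fixed $k'$ and fixed $r(k)$, this depends on only one coordinate of $x(k)$. So for each value of $r(k)$, the function $\mathcal Eh$ is affine in $x(k)$, and (14) is a bounded polynomial in $x(k)$ of degree at most $m$.

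If $m<n$, such a polynomial is orthogonal to $x_1\cdots x_n$ on $\{\pm1\}^n$. Hence $\mu_{s,t}=O(1/N)$. By Remark 7, (1) holds for every test graph of maximum degree at most $n$.

Now let $s$ and $t$ be stars with $n$ edges, rooted at their centres, with all labels $1$ and all labels $2$ respectively. The average of $\max\{x,y\}$ over $y=\pm1$ is $(1+x)/2$, and $P$ has asymptotic density $1/2$. Therefore
$$\mathcal E1=\frac14\Big(1+\frac{x_1+\dots+x_n}n\Big)+O(1/N),\qquad h_{s,t}=n!\,(\mathcal E1)^n+O(1/N).$$
Extracting the coefficient of $x_1\cdots x_n$ gives
$$\mu_{s,t}\longrightarrow\frac{(n!)^2}{2(4n)^n}\ne0.$$
So (T3) fails. By Theorem 2, the pair is not asymptotically traffic independent. ∎

## 7. Proof of Theorem 4

### Part (a)

The moment $\mathbb E\operatorname{tr}(M_{i_1}\cdots M_{i_n})$ is the sum of the injective traces of all quotients of a directed $n$-cycle. Summing (4) over these quotients,
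$$\mathbb E\operatorname{tr}(M_{i_1}\cdots M_{i_n})=\sum_{\pi\text{ pairing}}N^{-1-n/2}\sum_{\phi:V\to[N]}c_\pi(\phi)+O(N^{-1/2}).\tag{15}$$
If a pair $p$ crosses another pair, then $H-p$ is connected. So crossing pairings contribute $O(1/N)$, by Lemma 5(b).

Assume that all $|D_{ii'}|_2\to0$. A noncrossing pairing contains two consecutive edges $u\to v\to u'$ that are paired, say with labels $i,i'$. Summing over $\phi v$, with a factor $1/N$, gives
$$K(i,i')1_{\phi u=\phi u'}+D_{ii'}(\phi u,\phi u').$$
The second term contributes $o(1)$, by Lemma 5(c) applied to the remaining path. The first gives $K(i,i')$ times the corresponding sum for a shorter cycle. By induction, the pairing contributes $\prod_{\{r,r'\}\in\pi}K(i_r,i_{r'})+o(1)$. These are the semicircular moments, so $(M_i)$ converges to $(z_i)$.

Convergence to $(z_i)$ implies the two stated moment limits. Conversely, (15) gives
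$$\mathbb E\operatorname{tr}M_iM_{i'}=\operatorname{tr}A_{ii'}+o(1),$$
$$\mathbb E\operatorname{tr}M_iM_{i'}M_{i'}M_i=\operatorname{tr}(A_{ii'}A_{i'i})+\operatorname{tr}(A_{ii}A_{i'i'})+o(1)=|A_{ii'}|_2^2+1+o(1).$$
The two moment limits therefore imply
$$|D_{ii'}|_2^2=|A_{ii'}|_2^2-2K(i,i')\operatorname{Re}\operatorname{tr}A_{ii'}+K(i,i')^2\to0.$$
Each $M_i$ alone converges to a standard semicircular element, so asymptotic freeness is the case $K=\mathrm{Id}$.

### Part (b)

We use three published results.

**(I)** ([2, Theorem 2.1] combined with [3, Theorem 2.6].) Let $L=Z_0+\sum Z_r$ be a $d\times d$ matrix, where $Z_0$ is deterministic and Hermitian, and the $Z_r$ are independent, centred and Hermitian with $\|Z_r\|\le R$. Put $\varsigma^2=\|\mathbb E(L-Z_0)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries. Write the Gaussian matrix with the same mean and covariance as $Z_0+\sum B_r\xi_r$, with $\xi_r$ independent standard Gaussians. Replacing the $\xi_r$ by free standard semicirculars defines $L_{\rm free}$. With probability at least $1-2de^{-t}$, every eigenvalue of $L$ is within
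$$C\big(\sqrt{v\varsigma}\,(\log d)^{3/4}+v\sqrt t+R^{1/3}\varsigma^{2/3}t^{2/3}+Rt\big)$$
of the spectrum of $L_{\rm free}$, where $C$ is universal.

**(II)** ([4, 5].) The $C^*$-algebra generated by the creation operators on the full Fock space over $\mathbb C^m$ is universal for $m$ isometries with orthogonal ranges.

**(III)** ([6, §2].) Let $(y_i)$ and $(z_i)$ be self-adjoint tuples in unital $C^*$-algebras. Suppose that
$$\operatorname{sp}\Big(b_0\otimes1+\sum b_i\otimes y_i\Big)\subset\operatorname{sp}\Big(b_0\otimes1+\sum b_i\otimes z_i\Big)$$
for all Hermitian matrices $b_0,b_i$ with entries in $\mathbb Q+\mathrm i\mathbb Q$. Then $z_i\mapsto y_i$ extends to a unital $*$-homomorphism.

Delete the diagonal of $X$, truncate the other entries at $N^{1/4}$, and recentre them. By the moment bounds and Borel–Cantelli, this almost surely changes each $M_i$ by $o(1)$ in norm. The covariances of off-diagonal entries change by $O(N^{-10})$. So we now have $\|\mathbb E[M_iM_{i'}]-K(i,i')\mathrm{Id}\|\to0$.

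Write the Gaussian family with the same joint covariance as $(\sum_rB_{ir}\xi_r)_{i\in I}$. Let $\ell_r$ be the creation operators of an orthonormal family. Put $F_i=\sum_rB_{ir}\otimes\ell_r$ and $Y_i=F_i+F_i^*$. Then
$$F_i^*F_{i'}=\mathbb E[M_iM_{i'}]\otimes1.$$
In the algebra of bounded sequences modulo null sequences, $[F_i]^*[F_{i'}]=K(i,i')1$.

Choose vectors $f_i$ spanning a real Hilbert space, with Gram matrix $K$, and realize $z_i=\ell(f_i)+\ell(f_i)^*$. The linear map $f_i\mapsto[F_i]$ sends an orthonormal basis to isometries with orthogonal ranges. By (II), there is a unital $*$-homomorphism with $z_i\mapsto[Y_i]$.

Now fix $L=b_0\otimes1+\sum b_i\otimes M_i$, so that $L_{\rm free}=b_0\otimes1+\sum b_i\otimes Y_i$. The homomorphism shows that all limit points of the spectra of $L_{\rm free}$ lie in $\operatorname{sp}(b_0\otimes1+\sum b_i\otimes z_i)$.

Each independent variable occupies boundedly many entries of $L$, and each entry involves boundedly many variables. Hence $R=O(N^{-1/4})$, $v=O(N^{-1/2})$ and $\varsigma=O(1)$. By (I) with $t=5\log N$ and Borel–Cantelli, the same spectral inclusion holds almost surely for $L$. In particular, the $M_i$ are almost surely bounded in norm.

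Apply (III) with $y_i=[M_i]$. It gives, almost surely, $\limsup\|P(M)\|\le\|P(z)\|$ for every $P$. The matching lower bound follows from the almost sure convergence of moments and the faithfulness of the trace on $C^*(1,z_i:i\in I)$. ∎
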